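\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A decay property for the k-generalized KdV equation]{A short proof of a decay property for the k-generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of Nahas's theorem that solutions of the $k$-generalized KdV equation, $k=2$ or $k\ge4$, remain in $H^{s'}\cap L^2(|x|^s\,dx)$ for $0<s\le s'$. The solution is mollified at scale $|x|^{-1/2}$, and the nonlinearity is treated as a potential. One argument covers all $s$, $s'$ and $k$, including the endpoints.
\end{abstract}

\maketitle

\section{Introduction}

We study spatial decay in the initial value problem for the generalized Korteweg-de Vries equation,
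\begin{equation}
\left\{
\begin{array}{l}
\partial_tu+\partial_x^3u+\partial_x(u^{k+1})=0,\\
u(x,0)=u_0(x),\quad x\in\R.
\end{array}
\right.
\label{gkdv}
\end{equation}
The case $k=2$ is the modified Korteweg-de Vries equation (mKdV). Kenig, Ponce, and Vega showed in \cite{KPV} that \eqref{gkdv} is locally well-posed in $H^{s'}$ for $s'\ge\frac14$ when $k=2$, and for $s'\ge\frac{k-4}{2k}$ when $k\ge4$. Real solutions of the mKdV in this range are global, by the work of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} and, at the endpoint, of Guo \cite{Guo} and Kishimoto \cite{Kish}.

Kato proved in \cite{Ka} that the flow preserves $H^{2m}\cap L^2(|x|^{2m}\,dx)$ for positive integers $m$, using the operator $x-3t\partial_x^2$, which commutes with $\partial_t+\partial_x^3$. For the NLS, integer weights were treated by Hayashi, Nakamitsu, and Tsutsumi in \cite{HNT}, and fractional weights by Nahas and Ponce in \cite{NP}. Our purpose is to give a simpler proof of the following result of Nahas \cite{Na}.

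\begin{thm}
\label{main}
Let $k=2$ and $s'\ge\frac14$, or let $k\ge4$ and $s'\ge\frac{k-4}{2k}$. Let $s\in(0,s']$, and let $u$ be the solution of \eqref{gkdv} with real or complex data $u_0\in H^{s'}\cap L^2(|x|^s\,dx)$. Then
\[
u(\cdot,t)\in H^{s'}\cap L^2(|x|^s\,dx)
\]
for all $t$ in the lifespan of $u$, and $u$ is continuous in $t$ with values in this space.
\end{thm}

For $k\ge4$, the statement in \cite{Na} places the lower bound on $s$, which is more restrictive. The form above is the one recorded in \cite{FLP}. The condition $s\le s'$ is optimal, by Isaza, Linares, and Ponce \cite{ILP}. As in \cite{Na}, we do not treat $k=1,3$.

The earlier proofs commute a fractional weight past the linear group $U(t)=e^{-t\partial_x^3}$, which amounts to taking a fractional derivative of $e^{it\xi^3}\hat f(\xi)$. Nahas does this with an endpoint Leibniz rule and contour integration. The simplest proof of Theorem \ref{main} known to us is due to Fonseca, Linares, and Ponce \cite{FLP}. They derive a pointwise formula for $|x|^{\alpha}U(t)f$, $0<\alpha<1$, from Stein's singular integral description of fractional derivatives. They then control the remainder by applying the fractional Leibniz rule of \cite{KPV} to the nonlinearity. Both papers give the details for the mKdV in $H^{1/4}$. Mu\~noz and Pastor \cite{MP} obtain a weighted bound for general linear groups from a related derivative of Stein, and Carvajal and Neves \cite{CN} approach persistence by interpolation.

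We do not commute the weight with $U(t)$. The idea is that a wave of frequency $\xi$ moves with speed $3\xi^2$. On the annulus $|x|\approx R$, we therefore split $u$ at frequency $\delta R^{1/2}$, with $\delta$ small. Above this frequency $R^{s/2}$ is at most a multiple of $|\xi|^s$, so the regularity of $u$ pays for the weight. Below it, waves are too slow to arrive from far away, and an unweighted linear estimate bounds $u$ in terms of the neighboring annuli. The factor $u^k$ is regarded as a given potential, which is small on distant annuli. Summing over the annuli proves the theorem on any compact part of the lifespan.

We quote two results, neither of which involves weights: a linear estimate and the existence theorem (Lemma \ref{linear} and Theorem \ref{exist}). Both are standard in the theory on which \cite{Na} and \cite{FLP} also rest. Beyond them, we need no Leibniz rule, no oscillatory integral, no interpolation, and no contraction in a weighted space.

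Some ingredients come from earlier work. The threshold $\xi^2\approx|x|$ appears on the Fourier side in \cite{Na} and \cite{FLP}. Both papers also bound the weighted cubic term by pairing the dual smoothing estimate with the $L_x^4L_T^\infty$ norm, as we do when $k=2$. Truncating the weight is customary in energy arguments of Kato's type, and the mollifier we use is a classical device of approximation theory.

We construct the mollifier in Section 2, and prove Theorem \ref{main} in Section 3.

Throughout, $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and $D_x^{\alpha}$ is the multiplier with symbol $|\xi|^{\alpha}$. The norm of $L_x^pL_T^q$ is taken first over $t\in[0,T]$ and then over $x\in\R$, and that of $L_T^qL_x^p$ in the opposite order. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $s$, $s'$, and $T$.

\section{Estimating a Mollifier}

We separate frequencies with a compactly supported kernel, so that distant annuli do not interact. Fix $s'>0$ and an integer $m>s'$. Choose $\varphi\in C_0^\infty(\R)$ supported in $[-\frac1m,\frac1m]$ with $\int\varphi=1$, and define $\rho$ by
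\[
1-\hat\rho=(1-\hat\varphi)^m.
\]
Then $\rho$ is a linear combination of the first $m$ convolution powers of $\varphi$, so it is smooth and supported in $[-1,1]$. For $N>0$, let
\[
P_Nf\equiv N\rho(N\,\cdot)*f,\qquad Q_Nf\equiv f-P_Nf.
\]

\begin{lemm}
\label{moll}
If $f\in H^{s'}$, $\delta>0$, and $N_j=\delta2^j$, then
\begin{equation}
\sum_{j}N_j^{2s'}\|Q_{N_j}f\|_2^2\lesssim\|D_x^{s'}f\|_2^2.
\label{square}
\end{equation}
If $u\in C([0,T];H^{s'})$ and $1\le p,q\le\infty$, then
\begin{equation}
\|Q_Nu\|_{L_x^pL_T^q}\lesssim N^{-s'}\|D_x^{s'}u\|_{L_x^pL_T^q}.
\label{single}
\end{equation}
\end{lemm}

\begin{proof}
The symbol of $Q_N$ is $(1-\hat\varphi(\xi/N))^m$, which is bounded by a multiple of $\min(1,|\xi|/N)^m$. Since $0<s'<m$, summing two geometric series gives
\[
\sum_jN_j^{2s'}\min(1,|\xi|/N_j)^{2m}\lesssim|\xi|^{2s'},
\]
and \eqref{square} follows from the Plancherel theorem.

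Let $\theta=s'/m\in(0,1)$, and let $h(x)=c_\theta|x|^{\theta-1}$, so that $\hat h=|\xi|^{-\theta}$. The function $h-\varphi*h$ is locally integrable, and is $O(|x|^{\theta-2})$ at infinity by the mean value theorem. Hence it is in $L^1$. Its $m$-fold convolution power $K\in L^1$ satisfies $\hat K=(1-\hat\varphi)^m|\xi|^{-s'}$. Thus $Q_Nu=N^{-s'}\,NK(N\,\cdot)*D_x^{s'}u$, and the Minkowski inequality gives \eqref{single}.
\end{proof}

\section{Decay Estimates for gKdV Solutions}

Let $(Y,W)$ be either of the pairs
\begin{equation}
(L_x^2L_T^2,\ L_x^2L_T^\infty),\qquad(L_x^5L_T^{10},\ L_x^{5/4}L_T^{5/2}).
\label{pairs}
\end{equation}
The first serves for $k=2$ and the second for $k\ge4$. For both, the H\"older inequality gives
\begin{equation}
\|Vf\|_{L_x^1L_T^2}\le\|V\|_W\|f\|_Y.
\label{holder}
\end{equation}

We recall the basic linear estimate of Kenig, Ponce, and Vega. It is stated in this form, with $Y=L_x^5L_T^{10}$, in \cite[Lemma 2.1]{KKSV}. The case $Y=L_x^2L_T^2$ follows from the bound in $L_T^\infty L_x^2$.

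\begin{lemm}
\label{linear}
Let $z(0)\in L^2$, $F\in L_T^1L_x^2$, and $G\in L_x^1L_T^2$. The solution of $\partial_tz+\partial_x^3z=F+\partial_xG$ given by Duhamel's formula is in $C([0,T];L^2)$, and
\[
\|z\|_{L_T^\infty L_x^2}+\|z\|_Y\lesssim\|z(0)\|_2+\|F\|_{L_T^1L_x^2}+\|G\|_{L_x^1L_T^2}.
\]
\end{lemm}

We also recall the part of the existence theory of \cite[Section 2]{KPV} that we need. See also \cite[Theorem B]{FLP}, \cite[Theorem 1.1]{FaLP}, and \cite[Theorem 1.3]{FP}.

\begin{thm}
\label{exist}
Let $k$ and $s'$ be as in Theorem \ref{main}, and let $u_0\in H^{s'}$. For some $T>0$, the solution $u$ of \eqref{gkdv} exists in $C([0,T];H^{s'})$ and satisfies
\begin{align*}
&u\in L_x^4L_T^\infty&&\text{if }k=2,\\
&u\in L_x^{5k/4}L_T^{5k/2}\quad\text{and}\quad u,\,D_x^{s'}u\in L_x^5L_T^{10}&&\text{if }k\ge4.
\end{align*}
\end{thm}

The lifespan of $u$ is the maximal interval obtained by continuing these local solutions. The norms above are finite on each of its compact subintervals.

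When $k>4$ and $s'=\frac{k-4}{2k}$, the references work in $\dot H^{s'}$, and the two assertions about $u$ without derivatives are recovered as follows. For small $T$, the Picard iterates $u_n$ in \cite{FP} converge in $L_x^{5k/4}L_T^{5k/2}$ and are uniformly small there. Lemma \ref{linear} and \eqref{holder} then give $\|u_{n+1}\|_Y\le C\|u_0\|_2+\frac12\|u_n\|_Y$ for $Y=L_x^5L_T^{10}$. So $u\in Y$ by Fatou's lemma, and $u\in C([0,T];L^2)$ by Lemma \ref{linear}.

Theorem \ref{main} will follow at once from a decay result for a linear equation with a potential.

\begin{lemm}
\label{main_lin}
Let $0<s\le s'$ and $0<T<\infty$, let $(Y,W)$ be one of the pairs \eqref{pairs}, and let $V\in W$. Suppose that $u\in C([0,T];H^{s'})$ is a distributional solution of
\[
\partial_tu+\partial_x^3u+\partial_x(Vu)=0
\]
with $u,\,D_x^{s'}u\in Y$. If $|x|^{s/2}u(0)\in L^2$, then $|x|^{s/2}u\in C([0,T];L^2)$.
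\end{lemm}

\begin{proof}
For $j\ge0$, let $\one_j$ be the indicator function of $\{4^j\le|x|<4^{j+1}\}$, where $|x|^{s/2}\approx2^{js}$. Let $\delta\in(0,1)$ be a number to be fixed below, and set $N_j=\delta2^j$ and
\[
a_j=\|\one_ju(0)\|_2,\qquad
\varepsilon_j=\|\one_jV\|_W,\qquad
b_j=\delta\|\one_ju\|_{L_x^2L_T^2}+\|\one_jVu\|_{L_x^1L_T^2}.
\]
By hypothesis $(2^{js}a_j)\in l^2$. The annuli are disjoint, $Vu\in L_x^1L_T^2$ by \eqref{holder}, and the exponents in $x$ above are at most $2$. Hence $(\varepsilon_j)$ and $(b_j)$ are in $l^2$ as well. Choose $J=J(\delta)\ge1$ so that $N_j\ge1$ and $\varepsilon_j\le\delta$ for all $j\ge J$. From now on $j\ge J$.

\emph{Low frequencies.} Fix $\chi\in C_0^\infty(\R)$ equal to $1$ for $1\le|x|\le4$ and supported in $\frac12\le|x|\le8$. Let
\[
\chi_j(x)=\chi(4^{-j}x),\qquad z_j=\chi_jP_{N_j}u,\qquad Z_j=\|z_j\|_{L_T^\infty L_x^2}+\|z_j\|_Y.
\]
With $v=P_{N_j}u$ and $g=P_{N_j}(Vu)$ we have $\partial_tv+\partial_x^3v=-\partial_xg$, and so
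\begin{equation}
\partial_tz_j+\partial_x^3z_j
=3\chi_j'\partial_x^2v+3\chi_j''\partial_xv+\chi_j'''v+\chi_j'g-\partial_x(\chi_jg).
\label{local_eq}
\end{equation}
The kernel of $P_{N_j}$ is supported in $[-1,1]$. Therefore $P_{N_j}f=P_{N_j}(\one_j^*f)$ on the support of $\chi_j$, where $\one_j^*=\one_{j-1}+\one_j+\one_{j+1}$. The Young and Minkowski inequalities give, for $l=0,1,2$,
\begin{align*}
\|\chi_j^{(3-l)}\partial_x^lv\|_{L_T^1L_x^2}
&\lesssim4^{-j}N_j^2\|\one_j^*u\|_{L_T^1L_x^2}
\lesssim\delta\|\one_j^*u\|_{L_x^2L_T^2},\\
\|\chi_j'g\|_{L_T^1L_x^2}
&\lesssim4^{-j}N_j^{1/2}\|\one_j^*Vu\|_{L_T^1L_x^1}
\lesssim\|\one_j^*Vu\|_{L_x^1L_T^2},\\
\|\chi_jg\|_{L_x^1L_T^2}
&\lesssim\|\one_j^*Vu\|_{L_x^1L_T^2},\\
\|z_j(0)\|_2&\lesssim\|\one_j^*u(0)\|_2.
\end{align*}
Since $g$ is mollified, the whole right side of \eqref{local_eq} is in $L_T^1L_x^2$, so $z_j$ obeys Duhamel's formula. By Lemma \ref{linear},
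\begin{equation}
Z_j\lesssim\sum_{|i-j|\le1}(a_i+b_i).
\label{low}
\end{equation}

\emph{High frequencies.} We have
\begin{equation}
\one_ju=\one_jz_j+\one_jQ_{N_j}u.
\label{split}
\end{equation}
Insert this in the definition of $b_j$. By \eqref{holder} and $\varepsilon_j\le\delta$,
\begin{equation}
b_j\lesssim\delta Z_j+e_j,\qquad\text{where}\quad
e_j=\|Q_{N_j}u\|_{L_x^2L_T^2}+\varepsilon_j\|Q_{N_j}u\|_Y.
\label{high}
\end{equation}
Note that $2^{js}\le\delta^{-s'}N_j^{s'}$. We apply \eqref{square}, integrated in time, to the first term of $e_j$, and \eqref{single} to the second:
\[
\sum_{j\ge J}4^{js}e_j^2\lesssim\delta^{-2s'}\Big(\|D_x^{s'}u\|_{L_x^2L_T^2}^2+\|D_x^{s'}u\|_Y^2\sum_j\varepsilon_j^2\Big)<\infty.
\]

\emph{Summation.} By \eqref{low} and \eqref{high},
\begin{equation}
b_j\lesssim\delta\sum_{|i-j|\le1}(a_i+b_i)+e_j.
\label{recur}
\end{equation}
For $L\ge1$, let $w_j=\min(2^{js},L)$ and $B_L=(\sum_{j\ge J}w_j^2b_j^2)^{1/2}$, which is finite. Multiply \eqref{recur} by $w_j$ and take the $l^2$ norm over $j\ge J$. Since $w_j\le2^sw_i$ when $|i-j|\le1$, we obtain
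\[
B_L\le C\delta B_L+C\Big(\|2^{js}a_j\|_{l^2}+2^{Js}b_{J-1}+\|2^{js}e_j\|_{l^2(j\ge J)}\Big),
\]
with $C$ independent of $\delta$ and $L$. Now fix $\delta$ so that $C\delta\le\frac12$, absorb the first term, and let $L\to\infty$. This shows that $(2^{js}b_j)\in l^2$, and then $(2^{js}Z_j)\in l^2$ by \eqref{low}.

Finally, for $t\in[0,T]$ and $n\ge J$, \eqref{split} gives
\[
\int_{|x|\ge4^n}|x|^s|u(x,t)|^2\,dx
\lesssim\sum_{j\ge n}4^{js}Z_j^2+\sum_{j\ge n}4^{js}\|Q_{N_j}u(t)\|_2^2.
\]
By \eqref{square}, the last sum is finite and continuous in $t$. Thus $|x|^{s/2}u(t)\in L^2$. By Dini's theorem the right side tends to $0$ uniformly in $t$ as $n\to\infty$, and since $u\in C([0,T];L^2)$, continuity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equation is invariant under $(x,t)\mapsto(-x,-t)$, so it suffices to consider an interval $[0,T]$ in the lifespan of $u$. By Theorem \ref{exist}, $u\in C([0,T];H^{s'})$. Let $V=u^k$.

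If $k=2$, take the first pair in \eqref{pairs}. Then $\|V\|_W=\|u\|_{L_x^4L_T^\infty}^2<\infty$, and $u,\,D_x^{s'}u\in L_T^\infty L_x^2\subset Y$.

If $k\ge4$, take the second pair. Then $\|V\|_W=\|u\|_{L_x^{5k/4}L_T^{5k/2}}^k<\infty$, and $u,\,D_x^{s'}u\in Y$ by Theorem \ref{exist}.

In both cases Lemma \ref{main_lin} gives $|x|^{s/2}u\in C([0,T];L^2)$.
\end{proof}

\end{document}
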